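\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\pa=\partial
\let\eps=\varepsilon
\let\na=\nabla
\let\wt=\widetilde
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\R{{\mathbb R}}
\def\bS{{\mathbb S}}
\DeclareMathOperator{\dv}{div}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Global large solutions for a nonconducting gas]
{Global large solutions and the Oberbeck-Boussinesq approximation for a nonconducting gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a viscous perfect gas without heat conduction, in a two-dimensional container with no-slip walls, under a time-independent gravity. We prove that the full compressible Navier-Stokes system has a unique global strong solution for arbitrarily large ill-prepared data, provided the Mach number is small enough. The density may be discontinuous and may have variations of order one. Our estimates are uniform in time, although the gradient of the density may tend to infinity. In the Oberbeck-Boussinesq scaling, the solutions converge to that of the Boussinesq system without diffusion. The convergence is uniform for all time if the limit flow dissipates all its available energy, and we show that it is not uniform in general.
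\end{abstract}
\maketitle

\section{Introduction}

Slow buoyancy-driven motions of a viscous gas that does not conduct heat are usually described by the Boussinesq system without diffusion. In dimension two, that system is globally well-posed for data of any size. We prove here that the same is true of the compressible system from which it is derived, when the Mach number is small. We then examine whether the approximation remains valid for all time.

\subsection{Formal derivation}

Let $\Omega$ be either a smooth bounded connected open subset of $\R^2,$ or the channel $\mathbb T\times(0,1).$ The density $\rho,$ velocity $u$ and pressure $P$ of a nonconducting perfect gas with adiabatic exponent $\gamma>1$ satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\rho(\pa_tu+u\cdot\na u)-\cA u+\frac{\na P}{\eps^2}=\frac1\delta\,\rho\na V,\\
&\pa_tP+u\cdot\na P+\gamma P\dv u=(\gamma-1)\eps^2\,\Phi(\na u),\\
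&u|_{\pa\Omega}=0.
\end{aligned}\right.
\end{equation}
Here $\eps$ is the Mach number, $\sqrt\delta$ is the Froude number, and the potential $V$ depends only on $x.$ Uniform gravity corresponds to $V=-x_2.$ The viscous terms are given by
$$
\bS(\na u):=\mu(\na u+{}^t\na u)+\lambda\dv u\,{\rm Id},\qquad \cA u:=\dv\bS(\na u),\qquad\Phi(\na u):=\bS(\na u):\na u,
$$
with constants $\mu>0$ and $\lambda+\mu\geq0.$ Thus $\Phi\geq0,$ and $\int\Phi(\na w)\geq\mu\int|\na w|^2$ for $w\in H^1_0.$

It is convenient to introduce $z:=P^{1/\gamma}$ and the potential density $\sigma:=\rho/z,$ which is a decreasing function of the entropy. They satisfy
\begin{equation}\label{z}
\pa_tz+\dv(zu)=\cH,\qquad \pa_t\sigma+u\cdot\na\sigma=-\frac{\sigma\cH}z,\qquad
\cH:=\frac{\gamma-1}\gamma\,\eps^2P^{\frac1\gamma-1}\Phi(\na u)\geq0.
\end{equation}

The Oberbeck-Boussinesq scaling is $\delta=\eps.$ In that case we set
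\begin{equation}\label{unknowns}
\Theta^\eps:=\frac{\sigma-1}\eps\quad\hbox{and}\quad\zeta^\eps:=\frac{z-1}\eps-\frac V\gamma\cdotp
\end{equation}
At leading order, $\zeta^\eps$ and the potential part of $u$ solve the acoustic wave equation with speed $\sqrt\gamma/\eps,$ while $\Theta^\eps$ is transported. Moreover $(\rho-1)/\eps=z\Theta^\eps+\zeta^\eps+V/\gamma.$ Once the oscillations are averaged out and the gradients are put in the pressure, one obtains
\begin{equation}\label{B}
\left\{\begin{aligned}
&\pa_t\Theta+v\cdot\na\Theta=0,\\
&\pa_tv+v\cdot\na v-\mu\Delta v+\na\Pi=\Theta\na V,\\
&\dv v=0,\qquad v|_{\pa\Omega}=0.
\end{aligned}\right.
\end{equation}

\subsection{Some related works}

Global regularity for the two-dimensional Boussinesq system without diffusion is due to Chae \cite{Ch} and Hou and Li \cite{HL}. Rough data are treated in \cite{DP}, and bounded domains in \cite{He}. The solutions may create small scales as time goes to infinity \cite{KPY}. Suitable smooth perturbations of a stable stratification in the channel relax to the state of least energy \cite{Pa}.

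For heat-conducting fluids, the Oberbeck-Boussinesq approximation has been justified in the framework of weak solutions, see \cite{FN,BFO}. Our starting point is the paper \cite{DH} by Danchin and He on strong solutions in $\R^3,$ which also covers the nonconducting case.\footnote{The work of the pressure is left out of the temperature equation in \cite{DH}. We keep it. The limit system is the same.} In that case they obtain global existence for small data and a small potential which is \emph{integrable in time}, and convergence on bounded time intervals. They leave open all-time convergence, other boundary conditions and large data. They expect global large solutions at small Mach number in dimension two, but only for positive conductivity.

The other results that we know of are of the following types.
\begin{itemize}
\item \emph{Nonconducting gases.} Local strong solutions are constructed in \cite{CK}, and global ones in dimension one in \cite{Li}. Unstable stratifications are studied in \cite{J}. For the model without viscous heating and without gravity, small global solutions and their low Mach number limit are obtained in \cite{LNW}.
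\item \emph{Global large solutions.} For barotropic fluids, they exist at small Mach number in the whole space \cite{D,Fu}, or for large bulk viscosity \cite{DM2}. The recent non-isentropic results \cite{FH,LS} rely on a bulk viscosity that grows with the density.
\item \emph{Low Mach number limit with large entropy variations.} The results are local in time. They concern domains without boundary \cite{Al}, slip boundary conditions \cite{Su}, or well-prepared data \cite{JO,GJJO}. With no-slip walls, ill-prepared data generate strong boundary layers even for barotropic fluids, see \cite{MRS,MSWZ}.
\end{itemize}
To our knowledge, no global strong solution with large data was known for \eqref{NS}.

\subsection{Aim of the paper}

We want to construct such solutions, for all $\delta$ between $\eps$ and $1.$ Global existence proofs usually propagate some regularity of the density, thanks either to a damping mechanism or to a bound for $\na u$ in $L^1(\R^+;L^\infty).$ Neither is available here. Gravity acts forever, and we shall see that $\na\rho$ may indeed be unbounded. In addition, viscous heating may concentrate on small sets, so that we have no time-independent lower bound for $\rho.$

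We therefore look for estimates that involve neither $\na\rho$ nor $\inf\rho.$ This is possible because the \emph{pressure} is strongly damped, and because the coefficients of the pressure equation do not depend on the density.

\medbreak
The results are stated in Section \ref{s:results}. Global existence is proved in Section \ref{s:global}, and convergence in Section \ref{s:conv}. The local theory and a rearrangement inequality are in the Appendix.

\section{Results}\label{s:results}

We denote by $\|\cdot\|_r$ the norm of $L^r(\Omega),$ and set $\|\cdot\|:=\|\cdot\|_2.$ We write $L^p_T(X)$ for $L^p(0,T;X),$ and omit $T$ if $T=+\infty.$ The material derivative is $\dot f:=f_t+u\cdot\na f,$ and $\langle f\rangle$ is the mean value of $f$ over $\Omega.$ Finally, $\cP$ is the Leray projector and $\cQ:={\rm Id}-\cP.$

\begin{defi}
A solution of \eqref{NS} on $[0,T]$ is called \emph{strong} if $\rho$ and $P$ are positive, $\rho$ and $1/\rho$ are bounded, and
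$$
P\in L^\infty_T(W^{1,4}),\qquad u\in L^\infty_T(H^2)\cap L^2_T(W^{2,4}),\qquad u_t\in L^\infty_T(L^2)\cap L^2_T(H^1_0).
$$
It is called a global strong solution if this holds for all finite $T.$
\end{defi}

Our main result is the following.

\begin{thm}\label{th:1}
For any $M\geq1$ there exist $\eps_0>0$ and $C,$ depending only on $M,$ $\Omega,$ $\gamma,$ $\lambda$ and $\mu,$ with the following property. Let $0<\eps\leq\eps_0$ and $\eps\leq\delta\leq1.$ Assume that $\|V\|_{W^{2,\infty}}\leq M,$ that $u_0\in H^1_0,$ and that
\begin{equation}\label{data}
M^{-1}\leq\rho_0\leq M,\qquad\|\rho_0-1\|_\infty\leq M\delta,\qquad\|P_0-1\|_{W^{1,4}}\leq M\eps,\qquad\|u_0\|_{H^2}\leq M.
\end{equation}
Then System \eqref{NS} with data $(\rho_0,u_0,P_0)$ has a unique global strong solution. It satisfies
\begin{gather}
\|\rho\|_{L^\infty(L^\infty)}+\frac1\delta\|\rho-1\|_{L^\infty(L^2)}+\frac1\eps\|P-1\|_{L^\infty(H^1)}+\|u\|_{L^\infty(L^2)}+\|\na u\|_{L^2(L^2)}\leq C,\label{est1}\\
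\eps^{-\frac38}\|P-1\|_{L^\infty(W^{1,4})}+\eps^{\frac12}\|\na u\|_{L^\infty(L^2)}+\eps\|u\|_{L^\infty(H^2)}+\eps\|\na u_t\|_{L^2(L^2)}\leq C.\label{est2}
\end{gather}
If $\rho_0\in W^{1,4},$ then $\rho\in C(\R^+;W^{1,4}).$ Finally, $u(t)\to0$ in $H^1$ as $t\to+\infty,$ and every weak limit point $(\rho_\infty,P_\infty)$ of $(\rho,P)(t)$ is hydrostatic: $\eps^{-2}\na P_\infty=\delta^{-1}\rho_\infty\na V.$
\end{thm}

\begin{rmk}
The data are ill-prepared, since $\dv u_0$ and $\eps^{-1}\na P_0$ are of order one. For $\delta=1,$ the density is any measurable function that is bounded and bounded away from zero.

This case has a consequence for the unscaled system, that is \eqref{NS} with $\eps=\delta=1.$ Take any such $\rho_0,$ any $u_0\in H^2\cap H^1_0,$ $p_0\in W^{1,4}$ and $V\in W^{2,\infty}.$ Then the data $(\rho_0,u_0,p_0+\bar p)$ generate a global strong solution as soon as the constant $\bar p$ is large enough. Indeed, it suffices to set $\eps=\bar p^{-1/2}$ and to multiply the pressure by $\eps^2.$
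\end{rmk}

The absence of $\na\rho$ from \eqref{est1} and \eqref{est2} is unavoidable.

\begin{prop}\label{p:growth}
In Theorem \ref{th:1}, assume that $\Omega\subset\R^2,$ $V=-x_2$ and $\rho_0\in W^{1,4}.$ Let $\sigma_w$ be the maximum of $\sigma_0=\rho_0P_0^{-1/\gamma}$ on $\pa\Omega.$ There exists $C_1=C_1(M,\Omega,\gamma,\lambda,\mu)$ such that if $\int(\sigma_0-\sigma_w)_+\geq C_1\eps^2,$ then $\|\na\rho(t)\|_4\to+\infty$ as $t\to+\infty.$
\end{prop}

For instance, this applies for small $\eps$ if $\sigma_0=1+\eps\Theta_0$ and $\max_{\overline\Omega}\Theta_0>\max_{\pa\Omega}\Theta_0.$

\medbreak
We now turn to the Oberbeck-Boussinesq approximation. By a solution of \eqref{B}, we mean a weak solution with $\Theta$ bounded and $v\in L^\infty_T(L^2)\cap L^2_T(H^1_0)$ for all finite $T.$ For the all-time statement, we shall assume that for some $L>0,$
\begin{equation}\label{level}
|\{c<V\leq c+h\}|\leq Lh\quad\hbox{for all }\ c\in\R\ \hbox{ and }\ h>0.
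\end{equation}
This holds for uniform gravity. Under \eqref{level}, a bounded function $f$ has a unique rearrangement $f^*$ which is a nondecreasing function of $V.$ Thus $\Theta_0^*$ is the stable stratification associated with $\Theta_0.$ The \emph{available energy}
$$
\cE(t):=\frac12\|v(t)\|^2+\int\bigl(\Theta_0^*-\Theta(t)\bigr)V
$$
is nonnegative and nonincreasing. We denote its limit at $+\infty$ by $\cE_\infty.$

\begin{thm}\label{th:2}
Let $\delta=\eps.$ Fix $V$ and $M,$ and consider a family of data satisfying \eqref{data}, such that $\Theta_0^\eps\to\Theta_0$ in $L^1$ and $\cP u_0^\eps\to v_0$ in $L^2$ as $\eps\to0.$ Then \eqref{B} has a unique global solution $(\Theta,v)$ with data $(\Theta_0,v_0),$ and the following holds.
\begin{enumerate}
\item For all finite $T,$ we have
$$
\Theta^\eps\to\Theta\ \hbox{ in }\ L^\infty_T(L^1)\quad\hbox{and}\quad\cP u^\eps\to v\ \hbox{ in }\ L^2_T(L^2)\cap L^\infty_T(H^{-1}),
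$$
while $\cQ u^\eps$ and $\zeta^\eps-\langle\zeta^\eps\rangle$ tend weakly to $0$ in $L^2_T(L^2).$
\item Under \eqref{level}, there exists $C=C(M,L,\Omega,\gamma,\lambda,\mu)$ such that
\begin{equation}\label{alltime}
\limsup_{\eps\to0}\ \sup_{t\geq0}\Bigl(\|\Theta^\eps(t)-\Theta(t)\|_1+\|\cP u^\eps(t)-v(t)\|_{H^{-1}}\Bigr)\leq C\sqrt{\cE_\infty}.
\end{equation}
In particular, the convergence is uniform on $\R^+$ if $\cE_\infty=0.$
\item For $V=-x_2,$ there exists such a family of smooth data for which the left-hand side of \eqref{alltime} is positive.
\end{enumerate}
\end{thm}

Let us comment on these statements.
\begin{enumerate}
\item As $\cE_\infty\leq\cE(0),$ the error in \eqref{alltime} is small whenever $(\Theta_0,v_0)$ is close to a stable rest state, even if the acoustic waves are large. Nontrivial solutions with $\cE_\infty=0$ are provided by \cite{Pa}.
\item In contrast with \cite{DH}, there is no dispersion in our setting, and we give no rate of convergence.
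\item For $\delta=1$ we prove global existence and uniform bounds, but do not identify the limit $\eps\to0.$ Nothing is claimed in dimension three.
\end{enumerate}

The proof of Theorem \ref{th:1} has three ingredients. First, the derivatives of the pressure are damped on the time scale $\eps^2.$ Without boundary this would follow from the effective viscous flux \cite{Ho}. With no-slip walls we use instead the semigroup generated by an operator of order zero, and a commutator estimate. Second, the entropy balance gives a time-independent energy bound, and shows that the density is small only on a set of measure $O(\eps^2).$ Third, we estimate $(u_t,\eps^{-1}P_t)$ in $L^2,$ with a weight that cancels the worst cubic term. This norm is allowed to be of size $\eps^{-1},$ which leaves room for the boundary layers and is still enough to keep $P$ close to $1$ in $W^{1,4}.$

\section{Global existence}\label{s:global}

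The notation $A\lesssim B$ means that $A\leq CB$ with $C$ depending only on $M,$ $\Omega,$ $\gamma,$ $\lambda$ and $\mu.$ We set $W:=V/\delta,$ so that $\|W\|_{W^{2,\infty}}\lesssim\eps^{-1}.$ Throughout, $r\in\{2,4\}.$

We shall use two classical elliptic results.
\begin{itemize}
\item For a strongly elliptic second order system with constant, possibly complex, coefficients, an $H^1_0$ solution with right-hand side in $L^r$ belongs to $W^{2,r}$ (see \cite{ADN}).
\item If $h\in W^{1,r}$ has mean zero, then the Stokes problem $-\mu\Delta w+\na p=0,$ $\dv w=h,$ $w|_{\pa\Omega}=0$ has a solution in $W^{2,r}\times W^{1,r}$ (see \cite{Te}, Chap. I).
\end{itemize}
In particular, the inverse $\cS$ of $-\cA$ with Dirichlet conditions maps $H^{-1}$ to $H^1_0,$ and $L^r$ to $W^{2,r}.$

\subsection{The linear equation for the pressure}

Let
$$
\pi:=\eps^{-2}(P-1),\qquad F:=\rho(\na W-\dot u),\qquad K:=-\gamma\dv\cS\na.
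$$
The velocity equation reads $u=\cS F-\cS\na\pi.$ Hence
\begin{equation}\label{lame}
\|u\|_{W^{2,r}}\lesssim\|F\|_r+\|\na\pi\|_r,
\end{equation}
and the pressure equation becomes
\begin{equation}\label{pi}
\eps^2\dot\pi+K\pi=g:=-\gamma\dv\cS F-\gamma(P-1)\dv u+(\gamma-1)\eps^2\Phi(\na u).
\end{equation}
The operator $K$ is bounded on $L^2$ and on $W^{1,r},$ and vanishes on constants. It is a variant of the Cosserat operator of elasticity \cite{Mi}. The resolvent argument below is of a type familiar in the linearized theory of compressible fluids, see e.g. \cite{DT}.

\begin{lem}\label{l:K}
There exists $c>0$ such that $\|\na e^{-sK}f\|_r\lesssim e^{-4cs}\|\na f\|_r$ for all $s\geq0$ and $f\in W^{1,r}.$
\end{lem}

\begin{proof}
Let $X$ be the complex space $W^{1,r}$ modulo constants, with norm $\|\na\cdot\|_r.$ As $K$ is bounded on $X,$ it suffices to show that $\beta+K$ is bijective on $X$ whenever ${\rm Re}\,\beta\geq0.$ Note that $Kf=\gamma\dv w,$ where $w\in H^1_0$ solves $-\cA w+\na f=0.$

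Let $\beta\neq0$ and $h\in W^{1,r}.$ Since ${\rm Re}\,\beta^{-1}\geq0,$ the system
$$
-\cA w-\gamma\beta^{-1}\na\dv w=-\beta^{-1}\na h
$$
is coercive on $H^1_0$ and strongly elliptic. It has a unique solution $w\in H^1_0,$ which belongs to $W^{2,r}.$ Then $f:=\beta^{-1}(h-\gamma\dv w)$ is in $W^{1,r}$ and satisfies $-\cA w+\na f=0,$ whence $\beta f+Kf=h.$ Conversely, if $\beta f+Kf$ is constant, then the associated $w$ solves the homogeneous system. So $w=0$ and $\na f=0.$

If $\beta=0,$ surjectivity follows from the Stokes problem with $\gamma\dv w=h-\langle h\rangle.$ If $Kf$ is constant, then $\dv w=0$ because $\dv w$ has mean zero. Testing the equation with $w$ gives $w=0$ and $\na f=0.$
\end{proof}

\begin{lem}\label{l:com}
Let $v\in W^{2,4}\cap H^1_0$ and $f\in W^{1,r}.$ Then, for all $s\geq0,$
$$
\|\na[v\cdot\na,e^{-sK}]f\|_r\lesssim e^{-2cs}\|v\|_{W^{2,4}}\|\na f\|_r.
$$
\end{lem}

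\begin{proof}
Let $w:=-\cS\na f\in W^{2,r}.$ Since $v$ vanishes on $\pa\Omega,$ we have $v\cdot\na w\in H^1_0.$ From $\cA w=\na f$ we get
$$
\cA(v\cdot\na w)=\na(v\cdot\na f)+G\quad\hbox{with}\quad|G|\lesssim|\na v|\,(|\na^2w|+|\na f|)+|\na^2v|\,|\na w|.
$$
Sobolev embeddings give $\|G\|_r\lesssim\|v\|_{W^{2,4}}\|\na f\|_r.$ Now $v\cdot\na w=-\cS\na(v\cdot\na f)-\cS G.$ Taking the divergence yields
$$
[v\cdot\na,K]f=-\gamma\,\pa_iv^j\pa_jw^i-\gamma\dv\cS G,
$$
so that $\|\na[v\cdot\na,K]f\|_r\lesssim\|v\|_{W^{2,4}}\|\na f\|_r.$ We conclude by means of Lemma \ref{l:K} and of the following identity between operators from $W^{1,r}$ to $L^2$:
\begin{equation*}
[v\cdot\na,e^{-sK}]=-\int_0^se^{-(s-s')K}[v\cdot\na,K]e^{-s'K}\,ds'.\qedhere
\end{equation*}
\end{proof}

\subsection{A priori estimates for the pressure}

We set
$$
k(t):=\eps^{-2}e^{-ct/\eps^2}\quad\hbox{and}\quad(k*f)(t):=\int_0^tk(t-\tau)f(\tau)\,d\tau.
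$$
Note that $\|k\|_{L^p(\R^+)}\lesssim\eps^{-2+2/p}$ for $p\in[1,\infty].$

\begin{prop}\label{p:pressure}
There exists $\eta>0,$ depending only on $\Omega,\gamma,\lambda,\mu,$ with the following property. Consider a strong solution with $P\in C([0,T];W^{1,4})$ such that
\begin{equation}\label{H}
\|P-1\|_{W^{1,4}}\leq\eta\quad\hbox{and}\quad\eps^4\,k*\|u\|_{W^{2,4}}^2\leq\eta^2\quad\hbox{on }\ [0,T].
\end{equation}
Then $y_r:=\|\na\pi\|_r$ satisfies $y_r^2\lesssim y_r^2(0)+k*\|F\|_r^2$ on $[0,T].$
\end{prop}

\begin{proof}
Fix $t,$ and set $E(\tau):=e^{-(t-\tau)K/\eps^2}$ and $f(\tau):=E(\tau)\pi(\tau).$ By \eqref{pi},
$$
\pa_\tau f+u\cdot\na f=\eps^{-2}Eg+[u\cdot\na,E]\pi,\qquad f(t)=\pi(t).
$$
The standard estimate for the transport equation gives
$$
\|\na f(t)\|_r\leq\|\na f(0)\|_r+\int_0^t\bigl(\|\na\dot f\|_r+C\|\na u\|_\infty\|\na f\|_r\bigr)\,d\tau.
$$
Let $\omega:=\|P-1\|_{W^{1,4}}+\eps^2\|u\|_{W^{2,4}}.$ As $W^{1,4}\subset L^\infty,$ we have $\|\na g\|_r\lesssim\|F\|_r+\omega\|u\|_{W^{2,r}}.$ So Lemmas \ref{l:K} and \ref{l:com} and Inequality \eqref{lame} imply that
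$$
y_r\lesssim y_r(0)+k_0*\bigl(\|F\|_r+\omega(y_r+\|F\|_r)\bigr)\quad\hbox{with}\quad k_0(t):=\eps^{-2}e^{-2ct/\eps^2}\leq k(t).
$$
By \eqref{H} we have $k_0*\omega^2\lesssim\eta^2.$ Hence the Cauchy-Schwarz inequality yields
$$
y_r^2\leq h+C\eta^2\,k_0*y_r^2\quad\hbox{with}\quad h:=Cy_r^2(0)+Ck_0*\|F\|_r^2.
$$
The function $N:=k_0*y_r^2$ satisfies $\eps^2N'+2cN=y_r^2$ and $N(0)=0.$ If $C\eta^2\leq c,$ we thus get $N\leq k*h.$ Since $k*k_0\leq k/c,$ the result follows.
\end{proof}

We take $\eta$ so small that \eqref{H} implies $1/2\leq P\leq2.$

\subsection{The energy estimate}\label{ss:energy}

Consider a strong solution on $[0,T],$ with data satisfying \eqref{data}, such that $1/2\leq P\leq2.$ The total energy $\int\bigl(\frac12\rho|u|^2+\frac{P}{(\gamma-1)\eps^2}-\rho W\bigr)$ is conserved. Combining this with the equation for $z$ in \eqref{z}, we get
\begin{equation}\label{energy}
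\frac d{dt}\int\Bigl(\frac12\rho|u|^2+\frac{\Psi(z)}{\eps^2}-\rho W\Bigr)+\int P^{\frac1\gamma-1}\Phi(\na u)=0,
\end{equation}
where $\Psi(z):=\bigl(z^\gamma-1-\gamma(z-1)\bigr)/(\gamma-1)$ is comparable to $(z-1)^2.$

Let $\wt\sigma$ be the solution of $\pa_t\wt\sigma+u\cdot\na\wt\sigma=0$ with data $\sigma_0.$ It is bounded above and below by positive constants, and $|\wt\sigma-1|\lesssim\delta.$ The function $R:=\wt\sigma z-\rho$ satisfies
\begin{equation}\label{R}
\pa_tR+\dv(Ru)=\wt\sigma\cH\geq0,\qquad R|_{t=0}=0.
\end{equation}
Hence $R\geq0.$ This gives $\rho\lesssim1$ and $(\rho-1)_+\lesssim\delta+|z-1|.$ By conservation of mass,
$$
\|\rho-1\|_1=2\int(\rho-1)_+-\int(\rho_0-1)\lesssim\delta+\|z-1\|.
$$
Since $\eps\leq\delta,$ we deduce that $|\int(\rho-\rho_0)W|\lesssim1+\eps^{-1}\|z-1\|.$ Therefore \eqref{energy} yields, \emph{independently of $T$},
\begin{equation}\label{E}
\sup_{[0,T]}\Bigl(\|\sqrt\rho\,u\|^2+\eps^{-2}\|P-1\|^2\Bigr)+\int_0^T\|\na u\|^2\,dt+\eps^{-2}\int_0^T\!\!\int\cH\lesssim1.
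\end{equation}
Going back to \eqref{R}, we obtain
\begin{equation}\label{R1}
0\leq R\lesssim1\quad\hbox{and}\quad\|R(t)\|_1\lesssim\eps^2.
\end{equation}
In particular $\|R\|\lesssim\eps,$ so that $\|\rho-1\|\lesssim\delta.$

Let $c_1>0$ be a constant such that $\wt\sigma z\geq2c_1.$ On the set $B_t:=\{\rho(t)<c_1\}$ we have $R\geq c_1,$ hence $|B_t|\lesssim\eps^2.$ As $\|w\|_{L^2(B_t)}\leq|B_t|^{3/8}\|w\|_8,$ we conclude that
\begin{equation}\label{vac}
\|w\|\lesssim\|\sqrt\rho\,w\|+\eps^{\frac34}\|\na w\|\quad\hbox{for all }\ w\in H^1_0.
\end{equation}
This inequality will replace the lower bound for the density.

\subsection{A priori estimates for the time derivatives}

Let $b:=P^{\frac1\gamma-1}$ and
$$
Y:=\int\Bigl(b\rho|u_t|^2+\frac{bP_t^2}{\gamma\eps^2P}\Bigr),\qquad
\cY(t):=\eps^{-2}+\sup_{[0,t]}Y+\int_0^t\|\na u_t\|^2\,d\tau.
$$
The equations and \eqref{data} imply that $\cY(0)\lesssim\eps^{-2}$ and $y_r(0)\lesssim\eps^{-1}.$

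\begin{prop}\label{p:main}
Consider a strong solution on $[0,T]$ with the additional regularity of Lemma \ref{l:local}, and with data satisfying \eqref{data}. Assume that \eqref{H} holds and that $\cY(T)\leq\eps^{-5/2}.$ If $\eta$ and $\eps$ are small enough, then we have on $[0,T]$
\begin{equation}\label{improved}
\cY\lesssim\eps^{-2}\quad\hbox{and}\quad\|P-1\|_{W^{1,4}}^2+\eps^4\,k*\|u\|_{W^{2,4}}^2\lesssim\eps^{\frac34},
\end{equation}
as well as \eqref{est1} and \eqref{est2}. The constants do not depend on $T.$
\end{prop}

\begin{proof}
We use the notation
$$
D:=\|\na u\|,\qquad Z:=\|u\|_{H^2},\qquad U:=\|u_t\|_4+\|u\cdot\na u\|_4.
$$

\subsubsection*{Step 1: Bounds in terms of $\cY$}
Since $(D^2)'\leq2D\|\na u_t\|$ and $\int_0^TD^2\lesssim1,$ we have
\begin{equation}\label{D}
D\lesssim\cY^{\frac14}\leq\eps^{-\frac58}.
\end{equation}
Then \eqref{E} and \eqref{vac} give $\|u\|\lesssim1.$ Hence the Gagliardo-Nirenberg inequalities read
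\begin{equation}\label{GN}
\|u\|_4\lesssim D^{\frac12},\qquad\|u\|_8\lesssim D^{\frac34},\qquad\|u\|_\infty\lesssim Z^{\frac12},\qquad\|\na u\|_4^2\lesssim DZ.
\end{equation}
We shall also use that $\|w\|_4\lesssim\|\na w\|$ for $w\in H^1_0.$

By \eqref{GN}, $\|F\|\lesssim\eps^{-1}+Y^{1/2}+DZ^{1/2}.$ So Proposition \ref{p:pressure} with $r=2$ and \eqref{lame} give
$$
\sup_{[0,t]}(Z+y_2)\lesssim\cY(t)^{\frac12}+\cY(t)^{\frac14}\sup_{[0,t]}Z^{\frac12},
$$
whence
\begin{equation}\label{Z}
Z+y_2\lesssim\cY^{\frac12}.
\end{equation}
In particular $\eps^2Z\lesssim1.$ We now bound $P_t$ from the pressure equation. We use $\|\na P\|_4\leq\eta,$ $\|u\|_\infty\lesssim\|\na u\|_4$ and $\|\na u\|_8^2\lesssim Z\|\na u\|_4,$ and find that
\begin{equation}\label{Pt}
\|P_t\|\lesssim D\quad\hbox{and}\quad\|P_t\|_4\lesssim\|\na u\|_4.
\end{equation}

Next, Ladyzhenskaya's inequality $\|u_t\|_4^2\lesssim\|u_t\|\,\|\na u_t\|,$ together with \eqref{vac} and \eqref{GN}, yields
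$$
U^2\lesssim\bigl(Y^{\frac12}\|\na u_t\|+DZ^2\bigr)+\eps^{\frac34}\|\na u_t\|^2.
$$
Thus $U^2\leq U_1+U_2$ with, for all $t\leq T,$
\begin{equation}\label{U}
\|U_1\|_{L^2(0,t)}\lesssim\cY(t)\quad\hbox{and}\quad\|U_2\|_{L^1(0,t)}\lesssim\eps^{\frac34}\cY(t).
\end{equation}
As $\|k\|_{L^1}\lesssim1,$ the function $k*U^2$ has a decomposition with the same bounds. Finally, $\|F\|_4\lesssim\eps^{-1}+U,$ so that Proposition \ref{p:pressure} with $r=4$ gives
\begin{equation}\label{y4}
y_4^2\lesssim\eps^{-2}+k*U^2\quad\hbox{and}\quad\|u\|_{W^{2,4}}^2\lesssim\eps^{-2}+U^2+k*U^2.
\end{equation}

\subsubsection*{Step 2: The weighted energy inequality}
Differentiating \eqref{NS} in time, we get
\begin{gather}
\rho(u_{tt}+u\cdot\na u_t)-\cA u_t+\eps^{-2}\na P_t=-\rho\,u_t\cdot\na u-\rho_t(\dot u-\na W),\label{ut}\\
P_{tt}+u\cdot\na P_t+\gamma P_t\dv u+\gamma P\dv u_t+u_t\cdot\na P=(\gamma-1)\eps^2\,\pa_t\Phi(\na u).\label{ptt}
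\end{gather}
Let $e:=b/P.$ We test \eqref{ut} with $bu_t,$ and \eqref{ptt} with $eP_t/(\gamma\eps^2).$ The first operation is justified because $u_{tt}\in L^2_T(H^{-1}),$ $b\rho\in L^\infty_T(W^{1,4})$ and $(b\rho)_t\in L^\infty_T(L^4).$ For the second one, \eqref{ptt} is a transport equation for $P_t$ with a velocity in $L^2_T(W^{1,\infty})$ and a source in $L^1_T(L^2).$

As $b$ and $e$ are negative powers of $P,$ and $\Phi\geq0,$ the pressure equation implies that
\begin{equation}\label{weights}
\dot b\leq(\gamma-1)\,b\dv u\quad\hbox{and}\quad\dot e\leq(2\gamma-1)\,e\dv u.
\end{equation}
The first three terms of \eqref{ptt} give, up to the factor $1/(\gamma\eps^2),$
$$
\frac12\frac d{dt}\int eP_t^2+\int\Bigl(\gamma e\dv u-\frac12(\dot e+e\dv u)\Bigr)P_t^2.
$$
By \eqref{weights}, \emph{the last integral is nonnegative}. This is the reason for the choice of $b.$ Since $\na b=(\frac1\gamma-1)e\na P,$ the other singular terms add up to
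$$
\frac1{\eps^2}\int\Bigl(-P_t\dv(bu_t)+bP_t\dv u_t+\frac1\gamma\,eP_t\,u_t\cdot\na P\Bigr)=\int eP_t\,u_t\cdot\na\pi.
$$
For the viscous term, if $\eta$ is small enough, there is a constant $c_2>0$ such that
$$
\int\bS(\na u_t):\na(bu_t)\geq\int b\,\Phi(\na u_t)-C\|\na P\|_4\|u_t\|_4\|\na u_t\|\geq c_2\|\na u_t\|^2.
$$
In the last term of \eqref{ut}, we write $\rho_t=-\dv(\rho u)$ and integrate by parts, as is done for incompressible fluids with rough density in \cite{DM1}. Using also the first inequality of \eqref{weights}, we end up with
\begin{equation}\label{Y}
Y'+2c_2\|\na u_t\|^2\lesssim I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&:=\int|\na u|\,|u_t|^2,&I_2&:=\int|u|\,\bigl|\na\bigl(b\,(\dot u-\na W)\cdot u_t\bigr)\bigr|,\\
I_3&:=\int|P_t|\,|u_t|\,|\na\pi|,&I_4&:=\int|P_t|\,|\na u|\,|\na u_t|.
\end{align*}

\subsubsection*{Step 3: Bounding the right-hand side}
Clearly $I_1\leq DU^2.$ By \eqref{Pt}, \eqref{y4} and \eqref{GN},
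\begin{align*}
I_3&\lesssim D\|u_t\|_4\,y_4\lesssim\eps^{-1}D\|\na u_t\|+D(U^2+k*U^2),\\
I_4&\lesssim\|\na u\|_4^2\|\na u_t\|\lesssim DZ\|\na u_t\|.
\end{align*}
In $I_2,$ the derivative falls on $b,$ on one of the factors $u_t,$ on $u\cdot\na u,$ or on $\na W.$ These four contributions are respectively bounded, up to a constant, by
\begin{align*}
\|u\|_4\|\na P\|_4(U+\eps^{-1})\|u_t\|_4&\lesssim DU^2+\eps^{-1}D\|\na u_t\|,\\
\bigl(\|u\|_4U+\eps^{-1}\|u\|\bigr)\|\na u_t\|&\lesssim\bigl(D^{\frac12}U+\eps^{-1}D\bigr)\|\na u_t\|,\\
\bigl(\|u\|_4\|\na u\|_4^2+\|u\|_8^2Z\bigr)\|u_t\|_4&\lesssim D^{\frac32}ZU\leq DU^2+D^2Z^2,\\
\eps^{-1}\|u\|\,\|u_t\|&\lesssim\eps^{-1}D\|\na u_t\|.
\end{align*}
We insert these bounds in \eqref{Y}, and use Young's inequality and \eqref{Z}. This gives
\begin{equation}\label{Y2}
Y'+c_2\|\na u_t\|^2\lesssim D\,(U^2+k*U^2)+D^2\cY.
\end{equation}

\subsubsection*{Step 4: Closing the estimates}
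Let $0\leq t_0\leq t\leq T.$ By \eqref{U} and \eqref{D}, the integral over $[t_0,t]$ of the right-hand side of \eqref{Y2} is bounded, up to a constant, by
$$
\bigl(\|D\|_{L^2(t_0,t)}+\eps^{\frac34-\frac58}+\|D\|_{L^2(t_0,t)}^2\bigr)\cY(t).
$$
As $\|D\|_{L^2(0,T)}\lesssim1,$ we obtain
$$
\cY(t)\leq C\cY(t_0)+C\bigl(\|D\|_{L^2(t_0,t)}+\eps^{\frac18}\bigr)\cY(t).
$$
Assume that $C\eps^{1/8}\leq1/4.$ By \eqref{E}, one can split $[0,T]$ into $n\lesssim1$ intervals on each of which $C\|D\|_{L^2}\leq1/4.$ Therefore
$$
\cY(T)\leq(2C)^n\cY(0)\lesssim\eps^{-2}.
$$
Finally, \eqref{U} implies that on $[0,T],$
$$
k*U^2\lesssim\bigl(\|k\|_{L^2}+\eps^{\frac34}\|k\|_{L^\infty}\bigr)\cY(T)\lesssim\eps^{-\frac{13}4}.
$$
Together with \eqref{y4} and $\|P-1\|\lesssim\eps,$ this gives \eqref{improved}. Inequalities \eqref{est1} and \eqref{est2} now follow from Subsection \ref{ss:energy}, \eqref{D} and \eqref{Z}.
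\end{proof}

\subsection{The proof of global existence}

Assume first that $\rho_0\in W^{1,4}.$ Let $[0,T^*)$ be the maximal interval of existence of the solution given by Lemma \ref{l:local}. The quantities in \eqref{H} and $\cY$ are continuous in time. If $\eps$ is small, the assumptions of Proposition \ref{p:main} hold strictly at $t=0,$ and \eqref{improved} improves them strictly. Hence they hold on $[0,T^*),$ and so do \eqref{est1} and \eqref{est2}.

Suppose that $T^*$ is finite. By \eqref{y4} and \eqref{U}, we have $u\in L^2(0,T^*;W^{2,4}).$ The mass equation then shows that $\|\rho\|_{W^{1,4}}$ and $\|1/\rho\|_\infty$ remain bounded on $[0,T^*).$ So Lemma \ref{l:local} extends the solution beyond $T^*,$ a contradiction.

For a general $\rho_0,$ take smooth densities $\rho_0^n$ satisfying \eqref{data} and converging to $\rho_0$ in $L^2.$ The corresponding solutions satisfy \eqref{est1} and \eqref{est2}. On each interval $[0,T],$ they also satisfy all the bounds in the definition of a strong solution, uniformly in $n.$ Indeed, the lower bound for $\rho^n$ only requires $\dv u^n\in L^1_T(L^\infty).$ By the Aubin-Lions lemma, up to extraction, $u^n$ converges in $C([0,T];H^1),$ $P^n$ converges uniformly, and $\rho^n$ converges in $C([0,T];L^2\hbox{-weak}).$ This suffices to pass to the limit in \eqref{NS}, written in conservative form. The limit is a strong solution satisfying \eqref{est1} and \eqref{est2}. Uniqueness is given by Lemma \ref{l:uniq}.

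\subsection{Large time behavior}

By \eqref{est1} and \eqref{est2}, both $D^2$ and its derivative are integrable on $\R^+.$ Hence $u(t)\to0$ in $H^1.$ Let $(\rho,P)(t_n)$ converge weakly to $(\rho_\infty,P_\infty),$ with $t_n\to+\infty.$ Since $\|\rho_t\|_{H^{-1}}+\|P_t\|\lesssim D\to0,$ the sequence $(\rho,P)(t_n+\tau)$ has the same limit for all $\tau\in[0,1].$ Integrating the momentum equation over $[t_n,t_n+1]$ and passing to the limit gives the hydrostatic relation. This completes the proof of Theorem \ref{th:1}. \qed

\begin{proof}[Proof of Proposition \ref{p:growth}]
The points of $\pa\Omega$ do not move, so $\sigma\leq\wt\sigma\leq\sigma_w$ on $\pa\Omega$ for all time. The integral $\int\rho(\wt\sigma-\sigma_w)_+$ is conserved, and $\int\rho(\wt\sigma-\sigma)=\int\sigma R\lesssim\eps^2$ by \eqref{R1}. Therefore, if $C_1$ is large enough,
\begin{equation}\label{cold}
\int\rho(\sigma-\sigma_w)_+\geq\eps^2\quad\hbox{for all }\ t\geq0.
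\end{equation}
Suppose that $\|\na\rho(t_n)\|_4$ is bounded for some sequence $t_n\to+\infty.$ Up to extraction, $(\rho,P)(t_n)$ converges uniformly on $\overline\Omega$ to a continuous hydrostatic state. For that state $\pa_1P_\infty=\pa_1\rho_\infty=0,$ so $\sigma_\infty$ is constant on each horizontal segment contained in $\Omega.$ Every maximal such segment ends on $\pa\Omega.$ Hence $\sigma_\infty\leq\sigma_w$ everywhere, which contradicts \eqref{cold}.
\end{proof}

\section{Convergence to the Boussinesq system}\label{s:conv}

In this section $\delta=\eps,$ and we omit most exponents $\eps.$ The notation $o(1)$ stands for quantities that tend to $0$ with $\eps,$ \emph{uniformly for $t\in\R^+.$} Let
$$
m:=\rho u,\qquad a:=\frac{\rho-1}\eps,\qquad q:=\frac{P-1}\eps-V,\qquad\wt\Theta:=\frac{\wt\sigma-1}\eps\cdotp
$$
By Theorem \ref{th:1}, $a$ and $m$ are bounded in $L^\infty(L^2),$ $\zeta$ is bounded in $L^\infty(H^1),$ and $\wt\Theta$ is bounded in $L^\infty(L^\infty).$ We have $z(\wt\Theta-\Theta^\eps)=R/\eps.$ Hence \eqref{R1}, \eqref{est1} and \eqref{est2} give
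\begin{equation}\label{close}
\begin{gathered}
\|\Theta^\eps-\wt\Theta\|_1+\|a-\wt\Theta-\zeta-V/\gamma\|_1+\|q-\gamma\zeta\|\lesssim\eps,\\
\|m-u\|\leq\|\rho-1\|_4\|u\|_4\lesssim\eps^{\frac12}D^{\frac12}\lesssim\eps^{\frac14}.
\end{gathered}
\end{equation}
The equations for $m$ and $z$ read
\begin{equation}\label{mz}
\pa_tm+\dv(m\otimes u)-\cA u+\frac{\na q}\eps=a\na V,\qquad\eps\pa_t\zeta+\dv u=\cH-\dv((z-1)u).
\end{equation}

\subsection{The oscillating modes}

We follow the method of Lions and Masmoudi \cite{LM}. Let $(e_n)_{n\geq1}$ be the nonconstant orthonormal eigenfunctions of the Neumann Laplacian, with $-\Delta e_n=\ell_ne_n$ and $(\ell_n)$ nondecreasing. For fixed $N,$ set
$$
\chi_N:=\sum_{n\leq N}\ell_n^{-1}\Bigl(\int m\cdot\na e_n\Bigr)e_n\quad\hbox{and}\quad\zeta_N:=\sum_{n\leq N}\Bigl(\int\zeta e_n\Bigr)e_n.
$$
Thanks to \eqref{close} and to the bound for $\zeta$ in $H^1,$ we have
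\begin{equation}\label{tail}
\|\cQ u-\na\chi_N\|\lesssim\ell_N^{-\frac12}D+o(1)\quad\hbox{and}\quad\|\zeta-\langle\zeta\rangle-\zeta_N\|\lesssim\ell_N^{-\frac12}.
\end{equation}
We test the equations in \eqref{mz} with $\na e_n$ and $e_n,$ respectively. Since $\na e_n$ does not vanish on $\pa\Omega,$ the viscous term produces a boundary integral. The trace inequality bounds this term by
$$
\Bigl|\int\cA u\cdot\na e_n\Bigr|\leq C_n(DZ)^{\frac12}\leq C_n'\,\eps^{-\frac34}=o(1)/\eps.
$$
As $\|\cH\|_1\lesssim\eps^2D^2\lesssim\eps,$ we obtain, in any norm on the span of $e_1,\dots,e_N,$
\begin{equation}\label{wave}
\eps\pa_t\chi_N+\gamma\zeta_N=o(1)\quad\hbox{and}\quad\eps\pa_t\zeta_N+\Delta\chi_N=o(1).
\end{equation}

This has three consequences. First, $\chi_N$ and $\zeta_N$ tend weakly to $0.$ By \eqref{tail}, so do $\cQ u$ and $\zeta-\langle\zeta\rangle$ in $L^2_T(L^2).$

Second, we have
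$$
\dv(\na\chi_N\otimes\na\chi_N)=\frac12\na\bigl(|\na\chi_N|^2-\gamma\zeta_N^2\bigr)-\eps\pa_t(\zeta_N\na\chi_N)+o(1).
$$
Letting $\eps\to0$ and then $N\to\infty,$ we deduce that for any smooth compactly supported divergence-free vector field $\varphi,$
\begin{equation}\label{QQ}
\int\!\!\!\int(\cQ u\otimes\cQ u):\na\varphi\longrightarrow0.
\end{equation}

Third, $\eps\frac d{dt}\int\zeta_N\chi_N=\|\na\chi_N\|^2-\gamma\|\zeta_N\|^2+o(1).$ Now $\|\na\chi_N\|\leq\|m\|\lesssim D,$ and $D$ is bounded in $L^2(\R^+).$ Integrating in time, and letting $\eps\to0$ and then $N\to\infty,$ we get
\begin{equation}\label{equi}
\limsup_{\eps\to0}\int_0^T\|\zeta-\langle\zeta\rangle\|^2\,dt\leq C,\quad\hbox{with $C$ independent of $T.$}
\end{equation}

\subsection{Uniqueness for the Boussinesq system}

Uniqueness results at this level of regularity are known \cite{DP,He}. We give a short proof that covers our setting. It combines the $H^{-1}$ estimate of \cite{LLT} with Yudovich's argument.

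Let $(\Theta_1,v_1)$ and $(\Theta_2,v_2)$ be two solutions with the same data. Each $v_i$ is the Leray solution of the two-dimensional Navier-Stokes equations with a bounded force. Hence $v_i\in C(\R^+;L^2)$ and $\sqrt t\,v_i\in L^2_T(H^2)$ (see \cite{Te}, Chap. III). Let $w:=v_1-v_2,$ and let $\xi$ solve $-\Delta\xi=\Theta_1-\Theta_2$ with Neumann conditions. Then $\na\xi$ is bounded, and
\begin{align*}
\frac12\frac d{dt}\|\na\xi\|^2&=\int\pa_iv_1^j\,\pa_i\xi\,\pa_j\xi+\int\Theta_2\,w\cdot\na\xi,\\
\frac12\frac d{dt}\|w\|^2+\mu\|\na w\|^2&=-\int(w\cdot\na v_1)\cdot w+\int\na\xi\cdot\na(w\cdot\na V).
\end{align*}
So $X:=\|\na\xi\|^2+\|w\|^2$ satisfies, with $C$ independent of $p\geq4,$
$$
X'\leq C(1+\|\na v_1\|^2)X+C\|\na v_1\|_p\,X^{1-\frac1p}.
$$
Let $\kappa(t):=\int_0^t\tau\|v_1\|_{H^2}^2\,d\tau.$ We have $\|\na v_1\|_p\leq C\sqrt p\,\|\na v_1\|^{2/p}\|v_1\|_{H^2}^{1-2/p}.$ Therefore, for small $t,$ H\"older's inequality gives
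$$
\int_0^t\|\na v_1\|_p\,d\tau\leq C\sqrt p\;\kappa(t)^{\frac12-\frac1p}\Bigl(\int_0^t\tau^{\frac2p-1}\,d\tau\Bigr)^{\frac12}\leq Cp\,\kappa(t)^{\frac14}.
$$
It follows that $X(t)^{1/p}\leq C\kappa(t)^{1/4}\leq1/2$ on an interval that does not depend on $p.$ Letting $p\to\infty$ gives $X=0$ on that interval. The argument can be restarted from any time, so $X\equiv0.$

\subsection{Convergence for the incompressible modes}

Fix a finite $T.$ By \eqref{mz}, the time derivative of $\int m\cdot\varphi$ is bounded for each smooth compactly supported divergence-free $\varphi.$ So, up to extraction, $\cP m$ converges to some $v$ in $C([0,T];L^2\hbox{-weak}).$ By \eqref{close}, $\cP u\to v$ in $L^\infty_T(H^{-1}).$ The convergence also holds in $L^2_T(L^2),$ because $\cP u$ is bounded in $L^2_T(H^1).$ As $\cQ u$ tends weakly to $0,$ we have $u\rightharpoonup v$ in $L^2_T(H^1_0).$

Next, $\pa_t(\rho\wt\Theta)+\dv(\rho\wt\Theta u)=0.$ Hence, up to extraction, $\rho\wt\Theta$ converges to a bounded function $\Theta$ in $C([0,T];L^2\hbox{-weak}),$ and thus in $C([0,T];H^{-1}).$ This allows us to pass to the limit in $\rho\wt\Theta u,$ and gives the first equation of \eqref{B}. By the DiPerna-Lions theory \cite{DL}, $\Theta\in C([0,T];L^2)$ and $\Theta(t)$ is a rearrangement of $\Theta_0.$

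For any continuous function $f,$ the integral $\int\rho f(\wt\Theta)$ is conserved. Since $\|\rho-1\|\lesssim\eps,$ we get
\begin{equation}\label{law}
\int f(\wt\Theta(t))=\int f(\Theta_0)+o(1).
\end{equation}
With $f(s)=s^2,$ this upgrades weak convergence to $\wt\Theta\to\Theta$ in $C([0,T];L^2).$ Then \eqref{close} gives $\Theta^\eps\to\Theta$ in $L^\infty_T(L^1).$

It remains to pass to the limit in the first equation of \eqref{mz}, tested with a divergence-free field. By \eqref{close} and \eqref{QQ}, the tensor $m\otimes u$ may be replaced by $v\otimes v$ in the limit. Likewise, $a\na V$ may be replaced by $\Theta\na V,$ because $(\langle\zeta\rangle+V/\gamma)\na V$ is a gradient. So $(\Theta,v)$ solves \eqref{B} with data $(\Theta_0,v_0).$ By uniqueness, the whole family converges. This proves the existence of $(\Theta,v),$ and the first item of Theorem \ref{th:2}.

\subsection{All-time convergence}

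Assume \eqref{level}. The energy equality for $v$ and the equation for $\Theta$ give $\cE'=-\mu\|\na v\|^2.$ By Lemma \ref{l:rear}, $\cE$ is nonnegative and
\begin{equation}\label{stabB}
\|v(t)\|^2+\|\Theta(t)-\Theta_0^*\|_1^2\leq C\cE(T)\quad\hbox{for }\ t\geq T.
\end{equation}
The compressible counterpart of $\cE$ is
$$
\cE^\eps:=\frac12\int\rho|u|^2+\frac\gamma2\|\zeta-\langle\zeta\rangle\|^2+\int(\Theta_0^*-\wt\Theta)V.
$$
We claim that
\begin{equation}\label{mono}
\cE^\eps(t)\leq\cE^\eps(s)+C\eps\quad\hbox{for all }\ 0\leq s\leq t.
\end{equation}
Indeed, $\Psi(z)=\frac\gamma2(z-1)^2+O(|z-1|^3),$ and $\|z-1\|_3\lesssim\eps.$ So \eqref{close} gives
$$
\int\Bigl(\frac{\Psi(z)}{\eps^2}-aV\Bigr)=\frac\gamma2\|\zeta\|^2-\int\wt\Theta V-\frac1{2\gamma}\|V\|^2+O(\eps).
$$
Moreover, $\int\zeta(t)-\int\zeta(0)=\eps^{-1}\int_0^t\int\cH=O(\eps)$ by \eqref{E}. Hence \eqref{mono} follows from \eqref{energy}.

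We now average \eqref{mono} over $s\in[0,T].$ The kinetic energy is integrable in time by \eqref{E}, and the acoustic energy is controlled by \eqref{equi}. Since $\wt\Theta\to\Theta$ on $[0,T],$ we obtain
\begin{equation}\label{late}
\limsup_{\eps\to0}\ \sup_{t\geq T}\cE^\eps(t)\leq\frac CT+\frac1T\int_0^T\cE(s)\,ds.
\end{equation}

By \eqref{law} and the uniform bound for $\wt\Theta,$ we have $\|\wt\Theta(t)^*-\Theta_0^*\|_1=o(1).$ Therefore Lemma \ref{l:rear} and \eqref{close} imply that
$$
\|u(t)\|^2+\|\Theta^\eps(t)-\Theta_0^*\|_1^2\leq C\cE^\eps(t)+o(1).
$$
We use this inequality, \eqref{late} and \eqref{stabB} for $t\geq T,$ and the first item of the theorem for $t\leq T.$ The square of the left-hand side of \eqref{alltime} is thus bounded by $CT^{-1}\bigl(1+\int_0^T\cE\bigr).$ Letting $T\to+\infty$ proves the second item.

\subsection{Failure of uniform convergence}

Let $V=-x_2.$ We use the Rayleigh-Taylor instability of the stationary solution $(\Theta,v)=(x_2,0),$ and pass from linear to nonlinear instability in the manner of \cite{GS}. For a solution of \eqref{B}, set $\theta:=\Theta-x_2$ and $\Xi:=(\theta,v).$ Then
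$$
\pa_t\theta+v\cdot\na\theta=v\cdot\na V,\qquad\pa_tv+v\cdot\na v-\mu\Delta v+\na\wt\Pi=\theta\na V.
$$
Hence
$$
\frac12\frac d{dt}\|\Xi\|^2=\mathfrak q(\Xi):=2\int\theta\,v\cdot\na V-\mu\|\na v\|^2.
$$
Let $\Lambda$ be the supremum of $\mathfrak q$ over all pairs with $\|\Xi\|=1$ and $v\in H^1_0$ divergence-free. Taking for $\theta$ a large multiple of $v\cdot\na V$ shows that $\Lambda>0.$ By Rellich's theorem, the supremum is attained at some $\Xi_1=(\theta_1,v_1).$ This pair satisfies
$$
\Lambda\theta_1=v_1\cdot\na V,\qquad\Lambda v_1-\mu\Delta v_1+\na p_1=\theta_1\na V,
$$
and is therefore smooth up to the boundary.

For small $\alpha>0,$ consider the solution with $\Xi(0)=\alpha\Xi_1.$ We have $\|\Xi(t)\|\leq\alpha e^{\Lambda t}$ and
$$
\frac d{dt}(\Xi|\Xi_1)_{L^2}=\Lambda(\Xi|\Xi_1)_{L^2}+\int\bigl(\theta\,v\cdot\na\theta_1+(v\otimes v):\na v_1\bigr).
$$
So $(\Xi|\Xi_1)_{L^2}\geq\alpha e^{\Lambda t}-C\alpha^2e^{2\Lambda t}.$ At the time $T_\alpha$ defined by $\alpha e^{\Lambda T_\alpha}=1/(2C),$ we deduce that $\|\theta\|_1+\|v\|_{H^{-1}}\geq c_3,$ with $c_3>0$ independent of $\alpha.$

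Now take the data $\rho_0=1+\eps(x_2+\alpha\theta_1),$ $u_0=\alpha v_1$ and $P_0=1.$ They satisfy \eqref{data} with $M$ independent of $\alpha.$ For fixed $\alpha$ and small enough $\eps,$ the first item of the theorem gives
$$
\|\Theta^\eps(T_\alpha)-x_2\|_1+\|\cP u^\eps(T_\alpha)\|_{H^{-1}}\geq c_3/2.
$$
If $\alpha=\alpha(\eps)$ tends to $0$ slowly enough, this inequality holds along the whole family, whose limit is the stationary solution $(x_2,0).$ This completes the proof of Theorem \ref{th:2}. \qed

\section{Appendix}

In the first two lemmas, $\eps,$ $\delta$ and $V\in W^{2,\infty}$ are fixed, and the constants may depend on them. The first lemma is the two-dimensional analogue of a result of Cho and Kim \cite{CK}.

\begin{lem}\label{l:local}
Let $\rho_0,P_0\in W^{1,4}$ be positive on $\overline\Omega,$ and let $u_0\in H^2\cap H^1_0.$ There exists $T>0,$ depending only on these norms and on $\inf\rho_0,$ such that \eqref{NS} has a strong solution on $[0,T].$ In addition,
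$$
\begin{gathered}
\rho,P\in C([0,T];W^{1,4}),\qquad\rho_t,P_t\in L^\infty_T(L^4),\qquad u\in C([0,T];H^2),\\
u_t,P_t\in C([0,T];L^2),\qquad u_{tt}\in L^2_T(H^{-1}).
\end{gathered}
$$
\end{lem}

\begin{proof}
We denote by $C_0$ various constants depending only on the data, and take $T\leq1.$ Let $\mathcal K$ be the set of vector fields $w$ such that $w(0)=u_0$ and
$$
\|w\|_{L^\infty_T(H^2)}+\|w\|_{L^2_T(W^{2,4})}+\|w_t\|_{L^\infty_T(L^2)}+\|w_t\|_{L^2_T(H^1_0)}\leq N.
$$
It is a convex compact subset of $C([0,T];H^1).$ If $N\geq C_0,$ it contains $e^{t\cA}u_0.$ For $w\in\mathcal K,$ interpolation shows that $\|\na w\|_{L^2_T(L^\infty)}$ and $\|w-u_0\|_{L^\infty_T(W^{1,4})}$ tend to $0$ with $T,$ uniformly on $\mathcal K.$

Solve the first and third equations of \eqref{NS} with $w$ in place of $u.$ If $T$ is small in terms of $N,$ the estimates for the transport equation give $P>0$ and
$$
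\|(\rho,P)\|_{L^\infty_T(W^{1,4})}+\|1/\rho\|_{L^\infty_T(L^\infty)}\leq C_0,\qquad\|(\rho_t,P_t)\|_{L^\infty_T(L^4)}\leq C(N).
$$
Hence $G:=\rho\na W-\rho\,w\cdot\na w-\eps^{-2}\na P$ satisfies $\|G\|_{L^\infty_T(L^4)}\leq C_0.$ Writing $\rho\,w\cdot\na w_t=\dv(\rho w\otimes w_t)+\rho_tw_t,$ we also get $\|G_t\|_{L^2_T(H^{-1})}\leq\sqrt T\,C(N).$

Let $u$ solve the linear parabolic problem $\rho u_t-\cA u=G,$ $u|_{\pa\Omega}=0,$ $u(0)=u_0.$ The energy estimate for $\rho u_{tt}-\cA u_t=G_t-\rho_tu_t$ bounds $u_t$ by $C_0$ in $L^\infty_T(L^2)\cap L^2_T(H^1_0),$ if $T$ is small. Elliptic regularity then bounds $u$ by $C_0$ in $L^\infty_T(H^2)\cap L^2_T(W^{2,4}).$ So $w\mapsto u$ maps $\mathcal K$ into itself, for suitable $N$ and $T.$ This map is continuous, by compactness and uniqueness for the linear problems. Schauder's theorem gives a fixed point.

The equation for $u_t$ yields $u_{tt}\in L^2_T(H^{-1}),$ hence $u_t\in C([0,T];L^2).$ The other continuity properties follow from the transport equations and from elliptic regularity.
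\end{proof}

For uniqueness we use Lagrangian coordinates, as in \cite{DM1}.

\begin{lem}\label{l:uniq}
Two strong solutions of \eqref{NS} with the same data coincide.
\end{lem}

\begin{proof}
As $\na u\in L^2_T(L^\infty),$ the flow $X$ of $u$ is bi-Lipschitz. Let $\bar u:=u\circ X,$ $\bar P:=P\circ X,$ $A:=(\na X)^{-1}$ and $J:=\det\na X,$ where gradients denote Jacobian matrices. Then $J\,\rho\circ X=\rho_0,$ and
\begin{gather*}
\rho_0\bar u_t=\dv\Bigl(J\bigl(\bS(\na\bar u\,A)-\eps^{-2}\bar P\,{\rm Id}\bigr)\,{}^t\!A\Bigr)+\rho_0\,(\na W)\circ X,\\
\bar P_t=-\gamma\bar P\,{\rm tr}(\na\bar u\,A)+(\gamma-1)\eps^2\Phi(\na\bar u\,A).
\end{gather*}
Consider two solutions on a short interval $[0,t],$ and denote differences by $[\,\cdot\,].$ Let
$$
d:=\|\na[\bar u]\|_{L^2_t(L^2)}\quad\hbox{and}\quad h:=1+\|\na\bar u_1\|_\infty+\|\na\bar u_2\|_\infty\in L^2(0,t).
$$
Then $\|[X]\|_{H^1}+\|[A]\|+\|[J]\|\leq C\sqrt t\,d$ on $[0,t].$ The second equation gives
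$$
\frac d{d\tau}\|[\bar P]\|\leq Ch\bigl(\|[\bar P]\|+\|\na[\bar u]\|+h\|[A]\|\bigr),
$$
so that $\|[\bar P]\|\leq Cd.$ The energy estimate for the difference of the first equations now yields
$$
\mu d^2\leq C\bigl(\|A_1-{\rm Id}\|_{L^\infty_t(L^\infty)}+\sqrt t\,\|h\|_{L^2(0,t)}+\sqrt t\,\bigr)d^2.
$$
Hence $d=0$ if $t$ is small. A connectedness argument completes the proof.
\end{proof}

The last lemma is a quantitative form of the bathtub principle. Inequalities of this type are classical, see e.g. \cite{BG}.

\begin{lem}\label{l:rear}
Under \eqref{level}, every bounded function $f$ satisfies
$$
\|f-f^*\|_1^2\leq8L\|f\|_\infty\int(f^*-f)V.
$$
\end{lem}

\begin{proof}
For $s\in\R,$ let $E:=\{f>s\}$ and $E^*:=\{f^*>s\}.$ Up to a null set, $E^*=\{V>c\}$ for some $c.$ Let $n(s):=|E\setminus E^*|=|E^*\setminus E|.$ By \eqref{level},
$$
\int_{E^*}V-\int_EV=\int_{E\triangle E^*}|V-c|\geq2\int_0^\infty(n(s)-Lh)_+\,dh=\frac{n(s)^2}L\cdotp
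$$
Integrating in $s$ gives $L\int(f^*-f)V\geq\int n^2\,ds.$ On the other hand, $\|f-f^*\|_1=2\int n\,ds,$ and $n$ vanishes for $|s|>\|f\|_\infty.$ The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\end{document}
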